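\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Fourth-Order Convexity for Linear Statistics of Finite Free Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hein\"avaara raised the problem of comparing finite free convolution with free convolution on test functions $f$ with $f^{(4)}\ge0$. We do not solve this problem in full. We prove two local forms of the comparison, each in every degree. First, along the exclusion process that carries $(p\boxplus_n q)^2$ to $p^2\boxplus_{2n}q^2$, the first variation has the predicted sign for all real-rooted $p$ and $q$. When $p$ and $q$ have simple roots, all these linear statistics increase on a common initial time interval. Second, the comparison with free convolution itself holds when $p$ has simple roots and the roots of $q$ are sufficiently concentrated. The main tool is an inequality for the mixed second derivatives of linear statistics of an arbitrary multi-affine real stable polynomial.
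\end{abstract}

\maketitle

\section{Introduction}

Expected characteristic polynomials are often used to control spectra through a comparison with free probability. The best understood comparisons concern the extreme roots. This paper concerns linear statistics, to which all the roots contribute.

Let $n\ge2$, and let $p(z)=\prod_{i=1}^n(z-a_i)$ and $q(z)=\prod_{i=1}^n(z-b_i)$ have real roots. Their finite free convolution \cite{MSS} is the real-rooted polynomial
\[
(p\boxplus_nq)(z)=\frac1{n!}\sum_{\sigma\in S_n}\prod_{i=1}^n\bigl(z-a_i-b_{\sigma(i)}\bigr).
\]
We write $\mu_r$ for the empirical distribution of the roots of a polynomial $r$. For compactly supported probability measures, $\mu\prec_4\nu$ means that $\int f\,d\mu\le\int f\,d\nu$ for every $f\in C^4(\R)$ with $f^{(4)}\ge0$. By Taylor's formula, this holds as soon as the first three moments agree and the inequality is true for the functions
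\[
f_\tau(x):=\tfrac16(x-\tau)_+^3,\qquad\tau\in\R.
\]

Hein\"avaara \cite{H} proved that $\mu\boxplus\nu\prec_4\mu*\nu$, where $\boxplus$ and $*$ are free and classical convolution. In the last section of that paper he raises the problem of a corresponding comparison between finite free and free convolution. Its direction is forced by the fourth moments, so the inequality in question is
\begin{equation}\label{problem}
\mu_{p\boxplus_nq}\prec_4\mu_p\boxplus\mu_q .
\end{equation}
The root distributions of $p^\ell\boxplus_{\ell n}q^\ell$ converge to $\mu_p\boxplus\mu_q$ as $\ell\to\infty$ \cite[Corollary 5.5]{AP}. Hence \eqref{problem} would follow by iterating the doubling inequality
\begin{equation}\label{doubling}
\mu_{p\boxplus_nq}\prec_4\mu_{p^2\boxplus_{2n}q^2}.
\end{equation}

The two sides of \eqref{doubling} are joined by a natural path. Let
\[
R(x_1,\dots,x_n):=\frac1{n!}\sum_{\sigma\in S_n}\prod_{i=1}^n\bigl(x_i-b_{\sigma(i)}\bigr)
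\]
be the polarization of $q$, and abbreviate $z-a=(z-a_1,\dots,z-a_n)$. Then $(p\boxplus_nq)(z)=R(z-a)$. On polynomials in $x_1,\dots,x_n,x_1',\dots,x_n'$, let $E_{ij}$ exchange $x_i$ with $x_j'$. Put
\begin{equation}\label{flow}
L:=\sum_{i,j=1}^n(E_{ij}-I),\qquad P_t:=e^{tL}\bigl[R(x)R(x')\bigr],\qquad u_t(z):=P_t(z-a,\,z-a).
\end{equation}
The operator $L$ generates the symmetric exclusion process on the complete bipartite graph. The facts about stable polynomials used in the next proof are recalled in Section~\ref{sec:stable}.

\begin{proposition}\label{prop:path}
For $t\ge0$, the polynomial $u_t$ is monic and real-rooted of degree $2n$. It equals $(p\boxplus_nq)^2$ at $t=0$ and tends to $p^2\boxplus_{2n}q^2$ as $t\to\infty$. The first three moments of $\mu_{u_t}$ do not depend on $t$, and they equal those of $\mu_p\boxplus\mu_q$.
\end{proposition}

\begin{proof}
For $t\geq 0$, the operator $e^{t(E_{ij}-I)}$ is a convex combination of $I$ and $E_{ij}$. It therefore preserves stability of multi-affine polynomials, and it fixes the coefficient of $\prod x_ix_i'$. By the Trotter formula $P_t$ is stable, so $u_t$ is monic and real-rooted. The $E_{ij}$ generate $S_{2n}$. Thus $P_t$ tends to the symmetrization of $P_0$, which is the polarization of $q^2$.

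For the moments, translate so that $\sum a_i=\sum b_i=0$. The $k$th moment of $\mu_{u_t}$ is a homogeneous polynomial of degree $k$ in $(a,b)$, symmetric in $a$ and in $b$ separately. After centering, a term involving both $a$ and $b$ has degree at least $4$. Also $u_t=p^2$ if $b=0$, and $u_t=q^2$ if $a=0$. So for $k=1,2,3$ the moment is $\frac1n\sum a_i^k+\frac1n\sum b_i^k$. This is also the $k$th moment of the free convolution of the two centered measures.
\end{proof}

Several consequences of \eqref{problem} and \eqref{doubling} are known. The work of Marcus, Spielman and Srivastava \cite{MSS} implies that the roots of $p\boxplus_nq$ lie in the convex hull of the support of $\mu_p\boxplus\mu_q$.

The result closest to \eqref{doubling} is due to Kunisky, Spielman and Yu \cite{KSY}. They sharpen a permanent inequality of Bang in rank two, and deduce that $(p\boxplus_nq)^2\ge p^2\boxplus_{2n}q^2$ on the real line. This orders the extreme roots. It also gives the inequality \eqref{doubling} for the test functions $-\log|x_0-x|$ with $x_0$ beyond all the roots. In a related direction, Soong \cite{S} has shown that free convolution with a fixed measure preserves $\prec_4$.

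Our method rests on the convexity of sums of extreme roots of hyperbolic polynomials \cite{BGLS}. This convexity was applied to finite free convolution by Leake and Ryder \cite{LR} and by Garza-Vargas, Srivastava and Stier \cite{GSS}. We apply it after inverting the variables about a real point. A similar inversion, for pairs of Hermitian matrices, occurs in \cite{H}.

\subsection{Our results}

We begin with the general inequality, which requires no symmetry of the polynomial.

\begin{theorem}\label{thm:stable}
Let $P(x_1,\dots,x_N)$ be real, multi-affine and stable, with the coefficient of $x_1\cdots x_N$ equal to $1$. For $a\in\R^N$ and a real polynomial $f$, let $T_f(a)$ be the sum of $f$ over the $N$ roots of $z\mapsto P(z-a)$. If $f^{(4)}\ge0$ on the convex hull of these roots, then for every $\delta\in\R^N$,
\[
\sum_{i<j}(\delta_i-\delta_j)^2\,\frac{\partial^2T_f}{\partial a_i\,\partial a_j}(a)\ge0 .
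\]
\end{theorem}

Our main result is the local form of the doubling inequality.

\begin{theorem}\label{thm:flow}
Let $p$ and $q$ be monic and real-rooted of degree $n\ge2$, and let $u_t$ be as in \eqref{flow}.
\begin{enumerate}
\item If $f$ is a real polynomial with $f^{(4)}\ge0$ on the convex hull of the roots of $p\boxplus_nq$, then
\[
\frac{d}{dt}\Big|_{t=0}\int f\,d\mu_{u_t}\ge0 .
\]
\item If $p$ and $q$ have simple roots, there is $t_0=t_0(p,q)>0$ such that
\[
\mu_{u_s}\prec_4\mu_{u_t}\qquad\text{for }0\le s\le t\le t_0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The condition on $f$ cannot be weakened. Take $n=2$, with $p$ and $q$ having simple roots, and let $\lambda_1,\lambda_2$ be the roots of $p\boxplus_2q$. By Lemma~\ref{lem:variation}, the derivative in (1) is a positive multiple of
\[
f''(\lambda_1)+f''(\lambda_2)-2\,\frac{f'(\lambda_1)-f'(\lambda_2)}{\lambda_1-\lambda_2}.
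\]
This equals $\frac16(\lambda_1-\lambda_2)^2f^{(4)}(y)$ for some $y$ between the two roots.
\end{remark}

Our last result proves \eqref{problem} itself on a set of pairs with nonempty interior. It places no restriction on the shape of $q$, only on its scale.

\begin{theorem}\label{thm:small}
Let $p$ be monic of degree $n\ge2$ with simple real roots. There is $\varepsilon_0=\varepsilon_0(p)>0$ such that \eqref{problem} holds for every monic $q$ of degree $n$ whose roots lie in a real interval of length $\varepsilon_0$.
\end{theorem}

\begin{remark}
These theorems fall short of \eqref{problem} and \eqref{doubling}, which we leave open for general $p$ and $q$. The obstacle is Lemma~\ref{lem:variation}. Its proof uses that $P_0$ is a product of two symmetric polynomials, and this structure is lost for $t>0$.
\end{remark}

The proof of Theorem~\ref{thm:flow} has four steps.
\begin{itemize}
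\item[Step 1.] Write the sum in Theorem~\ref{thm:stable} as $\int f^{(4)}(\tau)K(\tau)\,d\tau$.
\item[Step 2.] Invert the variables about $\tau$, and recognize $K(\tau)$ as a second derivative of a sum of extreme roots.
\item[Step 3.] Identify the first variation of $u_t$ with the case $P=R$, $\delta=a$.
\item[Step 4.] Prove that $K$ is strictly positive between the extreme roots, and treat the two edges directly.
\end{itemize}

Section~\ref{sec:ineq} carries out Steps 1 and 2. Sections~\ref{sec:variation} and~\ref{sec:time} carry out Steps 3 and 4. Theorem~\ref{thm:small} is proved in Section~\ref{sec:small}. Appendix~\ref{app:pencil} gives the convexity statement that we need, with a criterion for strictness. Appendix~\ref{app:polar} shows that the real zeros of $R$ are nonsingular when $q$ has simple roots.

\subsection{Stable polynomials}\label{sec:stable}

A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. It is \emph{multi-affine} if it has degree at most one in each variable. We use the following standard facts; see \cite{W}.
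\begin{enumerate}
\item[(a)] The polarization of a real-rooted polynomial is stable (Grace--Walsh--Szeg\H{o}).
\item[(b)] Differentiation, setting a variable equal to a real number, and taking limits in bounded degree all send stable polynomials to stable polynomials or to $0$.
\item[(c)] If $P$ is stable, then $\operatorname{Im}(\partial_iP/P)\le0$ when all variables lie in the upper half-plane.
\item[(d)] If $P$ is multi-affine and stable, $E$ exchanges two variables and $0\le\theta\le1$, then $(1-\theta)P+\theta EP$ is stable. This fact, and its application to the exclusion process, are due to Borcea, Br\"and\'en and Liggett \cite{BBL}.
\end{enumerate}

\section{An Inequality for Stable Polynomials}\label{sec:ineq}

\subsection{The Kernel}

Fix $P$, $a$ and $\delta$ as in Theorem~\ref{thm:stable}, and put $u(z)=P(z-a)$. Define the rational functions
\begin{equation}\label{defV}
H_{ij}(z):=-(\partial_i\partial_j\log P)(z-a),\qquad V(z):=\sum_{i<j}(\delta_i-\delta_j)^2H_{ij}(z).
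\end{equation}

\begin{lemma}\label{lem:poles}
The poles of $V$ lie at roots of $u$ and have order at most two. Moreover $V(z)=O(z^{-4})$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Let $i\ne j$. Then
\[
H_{ij}=\frac{\partial_iP}{P}\left(\frac{\partial_jP}{P}-\frac{\partial_j\partial_iP}{\partial_iP}\right),
\]
evaluated at $z-a$. By (b) and (c), each of the three quotients has nonpositive imaginary part in the upper half-plane. So its real poles are simple, and $H_{ij}$ has poles of order at most two.

Next write $P=Ax_ix_j+Bx_i+Cx_j+D$, where $A,B,C,D$ are multi-affine in the other $N-2$ variables. Then $H_{ij}=(BC-AD)/P^2$. As a polynomial in $z$, the numerator has degree at most $2N-4$. The denominator is $u^2$, of degree $2N$.
\end{proof}

We may therefore write $V(z)=\sum_\lambda\bigl[\alpha_\lambda(z-\lambda)^{-1}+d_\lambda(z-\lambda)^{-2}\bigr]$, where $\lambda$ runs over the distinct roots of $u$. For $f\in C^2(\R)$, define
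\begin{equation}\label{defK}
\Lambda(f):=\sum_\lambda\bigl[\alpha_\lambda f'(\lambda)+d_\lambda f''(\lambda)\bigr],
\qquad
K(\tau):=\Lambda(f_\tau)=\frac12\sum_{\lambda>\tau}\Res_{z=\lambda}\,(z-\tau)^2V(z).
\end{equation}
The function $K$ is continuous.

\begin{lemma}\label{lem:peano}
Let $[\lambda_-,\lambda_+]$ be the convex hull of the roots of $u$. For every polynomial $f$,
\[
\sum_{i<j}(\delta_i-\delta_j)^2\frac{\partial^2T_f}{\partial a_i\,\partial a_j}(a)=\Lambda(f)=\int_{\lambda_-}^{\lambda_+}f^{(4)}(\tau)K(\tau)\,d\tau .
\]
\end{lemma}

\begin{proof}
On a large circle, $T_f(a)=\frac1{2\pi\ii}\oint f(z)\,\partial_z\log P(z-a)\,dz$. Differentiating in $a_i$ and $a_j$ and integrating by parts gives $\frac1{2\pi\ii}\oint f'H_{ij}\,dz$. The left side of the lemma is thus $\frac1{2\pi\ii}\oint f'V\,dz=\Lambda(f)$.

Since $V=O(z^{-4})$, this contour integral vanishes when $\deg f\le3$. On $[\lambda_-,\lambda_+]$, the polynomial $f$ differs from $\int_{\lambda_-}^{\lambda_+}f^{(4)}(\tau)f_\tau\,d\tau$ by its cubic Taylor polynomial at $\lambda_-$. The same holds for the first two derivatives. Applying $\Lambda$ gives the second equality.
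\end{proof}

\subsection{Inverting the Variables}

Let $\tau\in\R$ be either a simple root of $u$ or not a root at all. Define
\begin{equation}\label{defh}
\widetilde P(\xi):=\xi_1\cdots\xi_N\,P\Bigl(\tau-a_1-\frac1{\xi_1},\dots,\tau-a_N-\frac1{\xi_N}\Bigr),
\qquad
h(\zeta,s):=\widetilde P(\zeta+s\delta_1,\dots,\zeta+s\delta_N).
\end{equation}
The map $\xi\mapsto-1/\xi$ preserves the upper half-plane. So $\widetilde P$ is real, multi-affine and stable, and $h(\cdot,s)$ is real-rooted for every real $s$. The homogeneous part of $h$ of top degree is
\begin{equation}\label{top}
\begin{cases}
u(\tau)\prod_i(\zeta+s\delta_i)&\text{if }u(\tau)\ne0,\\[3pt]
-\sum_i\partial_iP(\tau-a)\prod_{j\ne i}(\zeta+s\delta_j)&\text{if }u(\tau)=0.
\end{cases}
\end{equation}
Its coefficient on the pure power of $\zeta$ is $u(\tau)$ or $-u'(\tau)$ respectively, and so is nonzero. Thus Lemma~\ref{lem:pencil} applies to $h$.

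We also have $h(\zeta,0)=\prod_\lambda\bigl((\tau-\lambda)\zeta-1\bigr)$, the product being over the roots of $u$ with multiplicity. The roots of $h(\cdot,0)$ are the numbers $1/(\tau-\lambda)$ with $\lambda\ne\tau$. None is zero, and the negative ones correspond to $\lambda>\tau$. For $s$ near $0$, let $\Sigma(s)$ be the sum of the negative roots of $h(\cdot,s)$.

\begin{proposition}\label{prop:inversion}
With this notation, $K(\tau)=-\frac12\Sigma''(0)$.
\end{proposition}

\begin{proof}
For all $i$ and $j$, let $\widetilde H_{ij}(\zeta)=-(\partial_i\partial_j\log\widetilde P)(\zeta,\dots,\zeta)$. Put $\widetilde V=\sum_{i<j}(\delta_i-\delta_j)^2\widetilde H_{ij}$. For $i\ne j$, the factor $\xi_1\cdots\xi_N$ does not contribute to $\widetilde H_{ij}$, and the chain rule gives
\[
\widetilde H_{ij}(\zeta)=\zeta^{-4}H_{ij}(\tau-1/\zeta).
\]
Under the substitution $z=\tau-1/\zeta$ we therefore have $(z-\tau)^2V(z)\,dz=\widetilde V(\zeta)\,d\zeta$. Residues are invariant under a change of coordinate, so \eqref{defK} becomes
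\[
2K(\tau)=\frac1{2\pi\ii}\oint_\gamma\widetilde V(\zeta)\,d\zeta,
\]
where $\gamma$ encloses exactly the negative roots of $h(\cdot,0)$.

Now expand the squares. The diagonal terms cancel between the following two sums, so
\[
\widetilde V=\sum_{i,j}\delta_i^2\widetilde H_{ij}-\sum_{i,j}\delta_i\delta_j\widetilde H_{ij}
=-\frac{d}{d\zeta}\Bigl[\sum_i\delta_i^2\,\frac{\partial_i\widetilde P}{\widetilde P}(\zeta,\dots,\zeta)\Bigr]+\partial_s^2\log h(\zeta,s)\big|_{s=0}.
\]
The first term is the derivative of a rational function, and its integral over $\gamma$ vanishes. For the second, integration by parts gives
\[
\frac1{2\pi\ii}\oint_\gamma\partial_s^2\log h\,d\zeta
=-\partial_s^2\,\frac1{2\pi\ii}\oint_\gamma\zeta\,\frac{\partial_\zeta h}{h}\,d\zeta=-\Sigma''(s).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Proposition~\ref{prop:inversion} and Lemma~\ref{lem:pencil} give $K(\tau)\ge0$ whenever $u(\tau)\ne0$. The theorem follows from Lemma~\ref{lem:peano}.
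\end{proof}

\section{Computing the First Variation}\label{sec:variation}

In this section and the next, we take $P=R$ and $\delta=a$ in \eqref{defV} and \eqref{defK}. Thus $u=p\boxplus_nq$ and $u_0=u^2$. Subscripts on $R$ denote partial derivatives.

\begin{lemma}\label{lem:variation}
We have $\partial_t\log u_t(z)\big|_{t=0}=-2V(z)$.
\end{lemma}

\begin{proof}
Evaluate $(E_{ij}-I)P_0$ at $x'=x$. The result is $0$ if $i=j$. If $i\ne j$, multi-affinity shows that it equals
\[
\bigl(R+(x_j-x_i)R_i\bigr)\bigl(R+(x_i-x_j)R_j\bigr)-R^2=(x_j-x_i)R\,(R_i-R_j)-(x_i-x_j)^2R_iR_j .
\]
Since $R$ is symmetric, $R_i-R_j=(x_j-x_i)R_{ij}$. The expression is therefore
\[
-(x_i-x_j)^2(R_iR_j-RR_{ij}).
\]
Put $x=z-a$, sum over ordered pairs $(i,j)$, and divide by $R^2=u_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}(1)]
Integrating by parts on a large circle,
\[
\frac d{dt}\Big|_{t=0}\int f\,d\mu_{u_t}=-\frac1{2n}\cdot\frac1{2\pi\ii}\oint f'(z)\,\partial_t\log u_t(z)\big|_{t=0}\,dz=\frac1n\Lambda(f).
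\]
This is nonnegative by Lemma~\ref{lem:peano} and Theorem~\ref{thm:stable}.
\end{proof}

\section{Extension to Positive Times}\label{sec:time}

Assume now that $p$ and $q$ have simple roots. By Lemma~\ref{lem:polar}, $u$ has simple roots $\lambda_1>\dots>\lambda_n$. Write $\alpha_m,d_m$ for $\alpha_{\lambda_m},d_{\lambda_m}$. To find one time interval that works for all test functions, we need strict versions of the previous inequalities.

\begin{lemma}\label{lem:strict}
We have $d_m>0$ for every $m$, and $K(\tau)>0$ for $\lambda_n<\tau<\lambda_1$.
\end{lemma}

\begin{proof}
From \eqref{defV},
\[
d_m=\frac1{u'(\lambda_m)^2}\sum_{i<j}(a_i-a_j)^2R_i(\lambda_m-a)R_j(\lambda_m-a).
\]
By Lemma~\ref{lem:polar}, the numbers $R_i(\lambda_m-a)$ are nonzero and have a common sign. Hence $d_m>0$.

Let $\lambda_n<\tau<\lambda_1$, and let $h$ be as in \eqref{defh}. We check the three conditions for strictness in Lemma~\ref{lem:pencil}.
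\begin{itemize}
\item The polynomial $u$ has roots on both sides of $\tau$, so $h(\cdot,0)$ has roots of both signs.
\item At a real zero of $h$, the derivative $\partial_\zeta h=\sum_i\partial_i\widetilde P$ is nonzero by Lemma~\ref{lem:polar}. So $h(\cdot,s)$ has simple roots for every real $s$.
\item The form \eqref{top} has simple roots at $s=1$. If $u(\tau)\neq0$, they are the distinct numbers $-a_i$. If $u(\tau)=0$, they strictly interlace these numbers, because the $R_i(\tau-a)$ are nonzero and have a common sign.
\end{itemize}
It follows that $\Sigma''(0)<0$, and Proposition~\ref{prop:inversion} gives $K(\tau)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}(2)]
The coefficients of $u_t$ are analytic in $t$, and $u_0$ has $n$ distinct double roots. So for small $t$,
\[
u_t(z)=\prod_{m=1}^n\bigl((z-c_m(t))^2-w_m(t)\bigr),
\]
with $c_m,w_m$ real-analytic, $c_m(0)=\lambda_m$ and $w_m(0)=0$. Comparing partial fractions in Lemma~\ref{lem:variation} gives
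\[
c_m'(0)=\alpha_m,\qquad w_m'(0)=2d_m>0.
\]
Put $r_m=\sqrt{w_m}$. For small $t>0$, define
\begin{equation}\label{Kt}
K_t(\tau):=2n\,\frac d{dt}\int f_\tau\,d\mu_{u_t}
=\sum_{m=1}^n\Bigl[c_m'\bigl(f_\tau'(c_m+r_m)+f_\tau'(c_m-r_m)\bigr)
+w_m'\,\frac{f_\tau'(c_m+r_m)-f_\tau'(c_m-r_m)}{2r_m}\Bigr].
\end{equation}
The first three moments are constant by Proposition~\ref{prop:path}. It therefore suffices to show that $K_t\ge0$ on all of $\R$ for all small $t>0$.

Consider the upper edge first. Choose $C>|c_1'(0)|$, and then $\eta>0$ with $\eta\le d_1/(4C)$ and $2\eta<\lambda_1-\lambda_2$. For small $t$ we have $|c_1'|\le C$ and $w_1'\ge d_1$. Also the roots $c_1\pm r_1$ lie within $\eta$ of $\lambda_1$, and all other roots lie below $\lambda_1-\eta$.

Let $\tau\ge\lambda_1-\eta$. Only the term $m=1$ contributes to \eqref{Kt}. Put $y=c_1+r_1-\tau$, so that $y\le2\eta$. If $y\le0$, the term vanishes. If $y>0$, the difference quotient in \eqref{Kt} is $y^2/(4r_1)$ when $y\le2r_1$, and is $y-r_1\ge y/2$ otherwise. In both cases it is at least $y^2/(4\eta)$. Hence
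\[
K_t(\tau)\ge y^2\Bigl(\frac{d_1}{4\eta}-C\Bigr)\ge0 .
\]

The functions $f_\tau(x)$ and $\frac16(\tau-x)_+^3$ differ by a cubic polynomial, so either may be used to define $K_t$. The reflected argument then gives $\eta'>0$ such that $K_t\ge0$ on $(-\infty,\lambda_n+\eta']$ for small $t$.

Finally, $f_\tau''$ is $1$-Lipschitz. So \eqref{Kt} shows that $K_t\to2K$ uniformly on compact sets as $t\downarrow0$. By Lemma~\ref{lem:strict}, $K$ has a positive minimum on $[\lambda_n+\eta',\lambda_1-\eta]$. Thus $K_t>0$ on that interval for small $t$.
\end{proof}

\section{The Case of a Small Summand}\label{sec:small}

This section does not use the exclusion process. We expand both sides of \eqref{problem} to second order in the small summand, in the spirit of the leading-order calculation in \cite{H}, and then treat the edges separately.

Let $a_1>\dots>a_n$. Translate $q$ so that $\sum b_i=0$, and put
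\[
\varepsilon:=\max_i|b_i|,\qquad v:=\frac1n\sum_ib_i^2\in[\varepsilon^2/n,\varepsilon^2],\qquad S_i:=\sum_{j\ne i}\frac1{a_i-a_j}.
\]
We may assume $\varepsilon>0$. All constants in this section depend only on $p$.

\begin{lemma}\label{lem:clusters}
For small $\varepsilon$, the roots of $p\boxplus_nq$ are
\[
\lambda_i=a_i+\frac{vS_i}{n-1}+O(\varepsilon^3).
\]
Moreover $\mu_p\boxplus\mu_q=\frac1n\sum_i\nu_i$, where $\nu_i$ is a probability measure on $[a_i-\varepsilon,a_i+\varepsilon]$ with
\[
\int(x-a_i)\,d\nu_i=\frac{vS_i}n+O(\varepsilon^3),\qquad\int(x-a_i)^2\,d\nu_i=\frac vn+O(\varepsilon^3).
\]
\end{lemma}

\begin{proof}
In terms of elementary symmetric polynomials,
\[
p\boxplus_nq=\sum_k(-1)^k\frac{(n-k)!}{n!}e_k(b)\,p^{(k)}=p-\frac{v}{2(n-1)}p''+O(\varepsilon^3).
\]
Since $p''(a_i)=2S_ip'(a_i)$, the first claim follows from the implicit function theorem.

Let $A,B$ be free self-adjoint elements with laws $\mu_p,\mu_q$ in a von Neumann algebra with a faithful tracial state $\varphi$. For $0\le s\le1$, the spectrum of $A+sB$ lies within $\varepsilon$ of that of $A$. Its spectral projection for the cluster at $a_i$ is norm-continuous in $s$. Nearby projections are unitarily equivalent, so this projection has constant trace $1/n$. This gives the measures $\nu_i$.

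Let $g(z)=\varphi((z-A)^{-1})=\frac1n\sum_j(z-a_j)^{-1}$. On a fixed small circle about $a_i$, the resolvent expansion, freeness and $\varphi(B)=0$ give
\[
\varphi\bigl((z-A-B)^{-1}\bigr)=g(z)-v\,g(z)g'(z)+O(\varepsilon^3).
\]
Multiply by $n(z-a_i)$ or by $n(z-a_i)^2$, and integrate over the circle. The main terms are $\frac{nv}2\Res_{a_i}g^2=vS_i/n$ and $nv\Res_{a_i}(z-a_i)g^2=v/n$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The first three moments agree by Proposition~\ref{prop:path}. So we must show that
\[
D(\tau):=\sum_i\Bigl[\int f_\tau\,d\nu_i-f_\tau(\lambda_i)\Bigr]\ge0\qquad\text{for all }\tau\in\R .
\]
Expand $f_\tau$ to second order at each $a_i$, using that $f_\tau''$ is $1$-Lipschitz. By Lemma~\ref{lem:clusters}, uniformly for $\tau\in[a_n,a_1]$,
\begin{align*}
D(\tau)&=v\sum_i\Bigl[\frac{f_\tau''(a_i)}{2n}-\frac{S_if_\tau'(a_i)}{n(n-1)}\Bigr]+O(\varepsilon^3)\\
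&=\frac v{n(n-1)}\sum_{i<j}\Bigl[\frac{f_\tau''(a_i)+f_\tau''(a_j)}2-\frac{f_\tau'(a_i)-f_\tau'(a_j)}{a_i-a_j}\Bigr]+O(\varepsilon^3).
\end{align*}
The last bracket equals $\dfrac{(a_i-\tau)_+(\tau-a_j)_+}{2(a_i-a_j)}$, which is nonnegative. Keep only the pair $(i,j)=(1,n)$ and use $v\ge\varepsilon^2/n$. This gives a constant $C$ such that $D\ge0$ on $[a_n+C\varepsilon,\,a_1-C\varepsilon]$.

Now let $\tau\ge a_1-C\varepsilon$. For small $\varepsilon$, only $i=1$ contributes to $D(\tau)$. The inequality is clear if $\tau\ge\lambda_1$. Otherwise $y:=\lambda_1-\tau$ satisfies $0<y\le(C+1)\varepsilon$.

Let $X$ have law $\nu_1$, and put $Y=X-\lambda_1$. For small $\varepsilon$, Lemma~\ref{lem:clusters} gives
\[
|Y|\le2\varepsilon,\qquad\mathbb EY=O(\varepsilon^2),\qquad\mathbb EY^2\ge\frac{\varepsilon^2}{2n^2}.
\]
Hence $\mathbb E|Y|\ge\varepsilon/(4n^2)$, and so $\mathbb EY_+=\frac12(\mathbb E|Y|+\mathbb EY)\ge c\varepsilon$ for some $c>0$.

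We have $(y+Y)_+^3\ge y^3+3y^2Y+Y_+^3$. This follows from convexity when $Y<0$, and by expanding the cube when $Y\ge0$. Taking expectations and using Jensen's inequality,
\[
6D(\tau)\ge3y^2\,\mathbb EY+(\mathbb EY_+)^3\ge c^3\varepsilon^3-O(\varepsilon^4)>0
\]
for small $\varepsilon$. The range $\tau\le a_n+C\varepsilon$ follows by reflection, since $f_\tau$ may again be replaced by $\frac16(\tau-x)_+^3$.
\end{proof}

\appendix

\section{Sums of Roots of Hyperbolic Pencils}\label{app:pencil}

The weak inequality below is a case of the convexity theorem of \cite{BGLS}. We derive it from a determinantal representation, which also gives strictness.

\begin{lemma}\label{lem:pencil}
Let $h(\zeta,s)$ be a real polynomial of total degree $d$ with a nonzero coefficient on $\zeta^d$, and let $h_d$ be its homogeneous part of degree $d$. Suppose that $h(\cdot,s)$ is real-rooted for every real $s$, and that $h(0,0)\ne0$. For $s$ near $0$, let $\Sigma(s)$ be the sum of the negative roots of $h(\cdot,s)$. Then $\Sigma''(0)\le0$.

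The inequality is strict if $h(\cdot,0)$ has roots of both signs, $h(\cdot,s)$ has simple roots for every real $s$, and $h_d(\cdot,1)$ has simple roots.
\end{lemma}

\begin{proof}
The homogenization of $h$ is a ternary form that is hyperbolic in the direction of $\zeta$. By the Helton--Vinnikov theorem \cite{HV}, in the form given in \cite{LPR}, there are real symmetric $d\times d$ matrices $X,Y$ and a constant $c\neq0$ with
\[
h(\zeta,s)=c\det(\zeta I-X-sY).
\]
We may take $X=\operatorname{diag}(\zeta_1,\dots,\zeta_d)$. Second-order perturbation theory for the isolated group of negative eigenvalues gives
\[
\Sigma''(0)=-2\sum_{\zeta_l<0<\zeta_m}\frac{Y_{lm}^2}{\zeta_m-\zeta_l}\le0 .
\]

Suppose that both signs occur and that equality holds. Then $X$ and $Y$ are block diagonal, with a first block on which $X$ is negative and a second on which $X$ is positive. For the matrix $X\cos\theta+Y\sin\theta$, subtract the smallest eigenvalue of the second block from the largest eigenvalue of the first. The difference is negative at $\theta=0$ and positive at $\theta=\pi$, so it vanishes in between. Thus either $Y$ or some $X+sY$ has a multiple eigenvalue. The two simplicity assumptions exclude this.
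\end{proof}

\section{Real Zeros of the Polarization}\label{app:polar}

\begin{lemma}\label{lem:polar}
Suppose that $q$ has simple real roots. Let $Q$ be either $R$ or the polynomial $\widetilde P$ obtained from $P=R$ in \eqref{defh}. At every real zero of $Q$, the $n$ partial derivatives are nonzero and have a common sign.
\end{lemma}

\begin{proof}
Let $F$ be a real binary form of degree $m\ge2$ with $m$ distinct roots in $\R\mathbb P^1$. We claim that its polar derivative with respect to any point of $\R\mathbb P^1$ is a nonzero form with $m-1$ distinct roots in $\R\mathbb P^1$.

To see this, move the point to $\infty$, so that the polar derivative becomes the ordinary derivative. If $\infty$ is not a root of $F$, apply Rolle's theorem. If it is a root, Rolle's theorem gives $m-2$ distinct finite roots, and $\infty$ remains a simple root.

The multihomogenization of $R$ is the full polarization of the binary form $q$. Fixing one of its arguments amounts, up to a nonzero constant, to taking a polar derivative. So after any $n-1$ arguments are fixed in $\R\mathbb P^1$, a nonzero linear form remains in the last one.

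Both choices of $Q$ are restrictions of this multihomogenization to a product of affine charts. Hence $Q$ does not vanish identically on any real line parallel to a coordinate axis. As $Q$ is multi-affine, every partial derivative at a real zero is nonzero.

Suppose that $\partial_iQ$ and $\partial_jQ$ have opposite signs at such a zero. Freeze the other variables. By (b), the resulting nonzero polynomial in two variables is stable. Near the zero, its zero set is the graph of a real-analytic function with positive derivative. That graph contains points with both coordinates in the upper half-plane, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} O.~Arizmendi and D.~Perales, \emph{Cumulants for finite free convolution}, J. Combin. Theory Ser. A \textbf{155} (2018), 244--266.

\bibitem{BGLS} H.~H. Bauschke, O.~G\"uler, A.~S. Lewis and H.~S. Sendov, \emph{Hyperbolic polynomials and convex analysis}, Canad. J. Math. \textbf{53} (2001), 470--488.

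\bibitem{BBL} J.~Borcea, P.~Br\"and\'en and T.~M. Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22} (2009), 521--567.

\bibitem{GSS} J.~Garza-Vargas, N.~Srivastava and Z.~Stier, \emph{Finite free information inequalities}, arXiv:2602.15822.

\bibitem{H} O.~Hein\"avaara, \emph{Convolution comparison measures}, arXiv:2602.10373.

\bibitem{HV} J.~W. Helton and V.~Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60} (2007), 654--674.

\bibitem{KSY} D.~Kunisky, D.~A. Spielman and X.~Yu, \emph{Inequalities for rank-two permanents and finite free convolutions}, arXiv:2608.28520.

\bibitem{LR} J.~Leake and N.~Ryder, \emph{On the further structure of the finite free convolutions}, arXiv:1811.06382.

\bibitem{LPR} A.~S. Lewis, P.~A. Parrilo and M.~V. Ramana, \emph{The Lax conjecture is true}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2495--2499.

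\bibitem{MSS} A.~W. Marcus, D.~A. Spielman and N.~Srivastava, \emph{Finite free convolutions of polynomials}, Probab. Theory Related Fields \textbf{182} (2022), 807--848.

\bibitem{S} C.-X. Soong, \emph{Higher-order convex orders under free additive convolution}, arXiv:2609.35901.

\bibitem{W} D.~G. Wagner, \emph{Multivariate stable polynomials: theory and applications}, Bull. Amer. Math. Soc. \textbf{48} (2011), 53--84.

\end{thebibliography}

\end{document}
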